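\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cH}{\mathcal{H}}

\title{Hochschild cohomology of Brauer configuration algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Hochschild cohomology of every Brauer configuration algebra without truncated vertices, in all degrees and over an arbitrary field. The result is a closed formula for the Poincar\'e series. It shows that the dimensions grow at most linearly for Brauer graph algebras and exponentially in all the other cases.
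\end{abstract}

\textbf{Keywords:} Hochschild cohomology, Brauer configuration algebra, special multiserial algebra.

\section{Introduction}

The subject of this article is the Hochschild cohomology of Brauer configuration algebras, which were introduced by Green and Schroll in \cite{GS2}.

A Brauer configuration is a Brauer graph in which the edges have been replaced by polygons with any number of sides. The corresponding algebra has quadratic monomial relations, together with binomial relations which identify several parallel cycles, possibly of different lengths. Over an algebraically closed field these are exactly the symmetric special multiserial algebras \cite{GS1}. Most of them are wild, and their minimal resolutions usually grow exponentially.

The Hochschild cohomology of special multiserial algebras has been computed only for particular families. Artenstein, Lanzilotta and Solotar treated toupie algebras in \cite{ALS}, and almost gentle algebras are studied in \cite{AG}. Among the symmetric ones, Erdmann and Holm \cite{EH} dealt with self-injective Nakayama algebras, and Snashall and Taillefer \cite{ST} with a family of special biserial algebras. Chaparro, Schroll and Solotar \cite{CSS} described the first cohomology space for Brauer graph algebras with multiplicity one. When the radical cube is zero, Koszul duality relates the problem to preprojective algebras, for which we refer to Crawley-Boevey, Etingof and Ginzburg \cite{CEG} and to Schedler \cite{Sch}. For polygons, valencies and multiplicities of arbitrary size, the only general result we know is Sierra's formula for the dimension of the centre \cite{Si}.

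Here we obtain the dimension of $\HH^n(A)$ for all $n$ and in every characteristic, when $A$ comes from a configuration with no truncated vertex. For this, we show that the cobar construction of $A$ is Morita equivalent to an amalgamated free product. One factor comes from a Nakayama algebra and contains all the relations of higher degree. The other one is built from free algebras and records the polygons. We then split the Hochschild homology of this product, in the way Waldhausen \cite{W} split algebraic $K$-theory. A related description of Koszul duals of Brauer graph algebras by gluing appears in \cite{CHQ}.

This is a partial solution of the problem for special multiserial algebras. We do not treat truncated vertices or non symmetric algebras, and we do not compute the cup product or the Gerstenhaber bracket.

\medskip

The article is divided in the following way. Section \ref{prel} contains the definitions and the amalgamated product, and in Section \ref{MV} we decompose its Hochschild homology into two parts.

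The first part is computed in Section \ref{psi}, by means of a comparison morphism. The second one is computed in Section \ref{rot}, where it is expressed in terms of cyclic words.

Section \ref{main} contains the main result, Theorem \ref{thm}, and its consequence on growth. An example closes the article.

\section{Preliminaries}\label{prel}

Let $k$ be a field of characteristic $p\geq 0$. Paths are composed from left to right, gradings are cohomological and the Koszul sign rule is in force. The \emph{series} of a graded space $U$ is $\sum_i\dim U^i\,t^i$.

\subsection{Brauer configuration algebras}

\begin{definition}
A \emph{Brauer configuration} $\Gamma$ consists of a finite set $H$, a permutation $\sigma$ of $H$, a surjection $\pi:H\to Q_0$ and a positive integer $m_c$ for each orbit $c$ of $\sigma$. The fibres of $\pi$ are the \emph{polygons}. We write $n_v=|\pi^{-1}(v)|$ and $\ell_h=m_c|c|$ for $h\in c$.
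\end{definition}

The orbits are what \cite{GS2} calls the vertices of the configuration. We will always suppose that $\Gamma$ is connected, meaning that no proper non empty subset of $H$ is a union of orbits and also a union of polygons. We will also suppose that there are no truncated vertices, which amounts to
\[n_v\geq 2\ \text{ for all } v\in Q_0,\qquad \ell_h\geq 2\ \text{ for all } h\in H.\]
We say that $\Gamma$ is a \emph{graph} if $n_v=2$ for all $v$. In this case its vertices are the orbits and its edges are the polygons.

The quiver $Q$ has set of vertices $Q_0$ and an arrow $\alpha_h:\pi(h)\to\pi(\sigma h)$ for each $h\in H$. Put $\alpha_{h,i}=\alpha_h\alpha_{\sigma h}\cdots\alpha_{\sigma^{i-1}h}$. The algebra $A$ of $\Gamma$ is the quotient of $kQ$ by the relations
\[\alpha_h\alpha_g=0\ \text{ if } g\neq\sigma h,\qquad \alpha_{h,\ell_h}=\alpha_{g,\ell_g}\ \text{ if }\pi(h)=\pi(g).\]
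It has a basis formed by the idempotents $e_v$, the paths $\alpha_{h,i}$ with $0<i<\ell_h$, and one socle element $\alpha_{h,\ell_h}$ for each polygon. The algebra $A$ is symmetric \cite{GS2}, so $\HH^n(A)\cong\HH_n(A)^*$.

\subsection{The cobar construction}\label{cobar}

Given a dg algebra $B$ and a dg bimodule $M$, we denote by $\cH(B,M)$ the cohomology of $B\otimes^{\mathbf L}_{B^e}M$, and we put $\cH(B)=\cH(B,B)$.

Let $S$ be a finite product of copies of $k$. Suppose that $B=T_S(V)$, and that the generators can be ordered so that the differential of each of them involves only the previous ones. Let $\partial:B\to\Omega_B=B\otimes_SV\otimes_SB$ be the universal derivation. The exact sequence $0\to\Omega_B\to B\otimes_SB\to B\to0$ gives a semi-free resolution of $B$. Hence $\cH(B)$ is computed by the cone of
\[\Omega_B/[B,\Omega_B]\longrightarrow B/[S,B],\qquad \partial x\cdot w\longmapsto [x,w].\]
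We call this cone the \emph{small complex}. It is natural for morphisms between such algebras. Its basis consists of the closed words $w$, in degree $|w|$, and of the elements $\partial x\cdot w$ with $x$ a generator and $xw$ closed, in degree $|x|+|w|-1$.

Let $C=S\oplus J$ be a finite dimensional algebra with radical $J$. Its cobar construction $\Cob(C)=T_S(J^*[-1])$ has a generator $x_a$ of degree $1$ for each element $a$ of a basis of $J$, and its differential is dual to the product. We will use the following standard duality, see \cite{JM}.

\begin{lemma}\label{dual}
The small complex of $\Cob(C)$ is the dual of the $S$-reduced Hochschild chain complex of $C$. Up to signs depending only on $n$, the word $x_{a_1}\cdots x_{a_n}$ is dual to $e\otimes a_1\otimes\dots\otimes a_n$, with $e$ the appropriate idempotent, and $\partial x_{a_0}\cdot x_{a_1}\cdots x_{a_n}$ is dual to $a_0\otimes a_1\otimes\dots\otimes a_n$. In particular $\cH^n(\Cob(C))\cong\HH_n(C)^*$.
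\end{lemma}

For our algebra, $\Cob(A)$ has generators $x_{h,i}$, with $0<i<\ell_h$, and $y_v$. The differential is
\[dx_{h,i}=\sum_{0<a<i}x_{h,a}\,x_{\sigma^ah,\,i-a},\qquad dy_v=\sum_{\pi(h)=v}\rho_h,\qquad\text{where }\ \rho_h=\sum_{0<a<\ell_h}x_{h,a}\,x_{\sigma^ah,\,\ell_h-a}.\]

\subsection{The amalgamated product}

We will work with three dg algebras.
\begin{itemize}
\item $F=\prod_{h\in H}k[r_h]$, with $|r_h|=2$ and zero differential.
\item $L=\Cob(N)$, where $N$ is the Nakayama algebra with set of vertices $H$ and arrows $h\to\sigma h$, in which the path of length $\ell_h$ starting at $h$ is zero. Its generators are $x_{h,i}:h\to\sigma^ih$, with the differential above. The $\rho_h$ are cocycles of $L$, and $r_h\mapsto\rho_h$ defines a morphism $F\to L$.
\item $Z=\prod_vM_{n_v}(\widetilde Z_v)$, where $\widetilde Z_v$ is the free algebra on $y_v$ and the $r_h$ with $\pi(h)=v$, and $dy_v=\sum r_h$. Rows and columns are indexed by $\pi^{-1}(v)$, and $r_h\mapsto r_hE_{hh}$ defines a morphism $F\to Z$.
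\end{itemize}

\begin{lemma}\label{model}
Let $\Lambda=L\sqcup_FZ$. Then $\HH^n(A)\cong\cH^n(\Lambda)$ for all $n$.
\end{lemma}

\begin{proof}
The algebra $\Lambda$ is generated by the matrix units of $Z$ and by the $x_{h,i}$, $r_h$ and $y_v$. The only relations added to those of $L$ and $Z$ identify the idempotents and set $r_hE_{hh}=\rho_h$. Eliminating the $r_h$, we see that $\Lambda$ is the matrix algebra whose $(h,g)$ entry is $e_{\pi(h)}\Cob(A)e_{\pi(g)}$. The result follows from Morita invariance, Lemma \ref{dual} and the symmetry of $A$.
\end{proof}

Let $Z_v=\widetilde Z_v/(y_v,dy_v)$. This is the free algebra on any $n_v-1$ of the $r_h$. Define
\[u_v(t)=\frac{1-t^2}{1-(n_v-1)t^2}.\]

\begin{lemma}\label{split}
There are decompositions of dg $F$-bimodules $L=F\oplus M_1$ and $Z=F\oplus M_2$, in which $M_1$ and $M_2$ are projective as graded left and right $F$-modules. Moreover:
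\begin{enumerate}
\item $M_1$ is quasi-isomorphic to $\bigoplus_hk[r_h]\xi_h$, where $|\xi_h|=1$ and $r_h\xi_h=\xi_hr_{\sigma h}$.
\item $M_2$ is quasi-isomorphic to $\bigoplus_{\pi(h)=\pi(g)}M_{hg}$, where $M_{hg}$ is the following $k[r_h]$-$k[r_g]$-bimodule with zero differential. Put $v=\pi(h)$.
\begin{itemize}
\item If $n_v=2$, then $M_{hh}=0$. For $g\neq h$ we have $M_{hg}=k[r]$, with $r_h$ acting as $r$ and $r_g$ as $-r$.
\item If $n_v\geq3$, then $M_{hg}=k[r_h]\otimes U_{hg}\otimes k[r_g]$ is free, and the series of $U_{hg}\otimes k[r_g]$ is $u_v(t)-\delta_{h,g}$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $h$ and write $\ell=\ell_h$. Let $X_h=k[r]w\oplus k[r]\xi_h$, with $w$ of degree $0$ at the vertex $h$ and $\xi_h$ of degree $1$ at the vertex $\sigma h$. Let $L$ act $k[r]$-linearly on the right by
\[w\cdot x_{h,1}=\xi_h,\qquad \xi_h\cdot x_{\sigma h,\ell-1}=rw,\]
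all other products of $w$ or $\xi_h$ with a generator being zero. A product $x_{g,a}x_{g',b}$ acts as zero unless $a+b=\ell$. Thus every $dx_{g,i}$ acts as zero, and $X_h$ is a dg module with zero differential. Also $w\rho_h=rw$ and $\xi_h\rho_{\sigma h}=r\xi_h$.

It follows that $e_hL\to X_h$, $a\mapsto wa$, is a morphism of dg $F$-bimodules. It sends the cocycles $\rho_h^j$ and $\rho_h^jx_{h,1}$ to a basis of $X_h$. On the other hand, each term of the minimal resolution of a simple $N$-module is indecomposable, so $H^n(e_hL)$ has dimension one for all $n\geq 0$. The morphism is therefore a quasi-isomorphism. Taking the coefficient of $w$ gives a retraction $L\to F$, and we let $M_1$ be its kernel.

(2) Given $h$, choose $h'\neq h$ in the same polygon. The algebra $\widetilde Z_v$ is free on $y_v$, $dy_v$ and the $r_g$ with $g\neq h'$, so $\widetilde Z_v\to Z_v$ is a quasi-isomorphism. The monomials in these generators which are not powers of $r_h$ span a dg $k[r_h]$-sub-bimodule. We take it as the $(h,h)$ entry of $M_2$, and we take $\widetilde Z_v$ for the entries outside the diagonal. We obtain $M_{hh}=Z_v/k[r_h]$, and $M_{hg}=Z_v$ for $g\neq h$.

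The case $n_v=2$ is now clear. If $n_v\geq3$, choose free generators of $Z_v$ which include $r_h$ and $r_g$. Every monomial of $M_{hg}$ is uniquely of the form $r_h^a\,u\,r_g^b$, where $u$ neither starts with $r_h$ nor ends with $r_g$. So $M_{hg}$ is free, and the series follows from that of $Z_v$, which is $1/(1-(n_v-1)t^2)$.

Finally, $L$ and $\widetilde Z_v$ are path algebras. Their components are then torsion free, on both sides, over the corresponding $k[r_h]$. Being graded and bounded below, they are free, and so are their direct summands.
\end{proof}

A dg $k[r]$-module which is free as a graded module and bounded below is semi-free, because its cocycles and coboundaries are free. All the tensor products over $F$ below are therefore derived tensor products.

\section{Decomposition of $\cH(\Lambda)$}\label{MV}

In this section juxtaposition of bimodules means tensor product over $F$. Consider the map
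\[\Psi:\cH(F)\longrightarrow\cH(L)\oplus\cH(Z)\]
induced by the two inclusions. For $n\geq1$, let $\tau_n$ be the automorphism of $\cH(F,(M_1M_2)^n)$ which moves the last block $M_1M_2$ to the front.

\begin{proposition}\label{dec}
For every $i$, the space $\cH^i(\Lambda)$ is isomorphic to
\[(\Coker\Psi)^i\oplus(\Ker\Psi)^{i+1}\oplus\bigoplus_{n\geq1}\Big(\Coker(1-\tau_n)^i\oplus\Ker(1-\tau_n)^{i+1}\Big).\]
\end{proposition}

\begin{proof}
By the normal form for amalgamated products \cite{W}, $\Lambda$ is the direct sum of $F$ and of the alternating words
\[W_n=M_2(M_1M_2)^{n-1},\quad W'_n=M_1(M_2M_1)^{n-1},\quad X_n=(M_1M_2)^n,\quad X'_n=(M_2M_1)^n,\]
for $n\geq1$. Grouping these summands, we get
\[\Lambda=L\oplus\bigoplus_nLW_nL\qquad\text{and}\qquad\Lambda=Z\oplus\bigoplus_nZW'_nZ,\]
as an $L$-bimodule and as a $Z$-bimodule respectively. In particular $\Lambda$ is semi-free on each side over $F$, $L$ and $Z$.

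The kernel of the product $\Lambda\otimes_F\Lambda\to\Lambda$ represents the derivations which vanish on $F$. Such a derivation of $\Lambda$ is the same as a pair formed by one of $L$ and one of $Z$. Hence this kernel is the direct sum of the kernels of the projections onto $\Lambda\otimes_L\Lambda$ and $\Lambda\otimes_Z\Lambda$. This gives the exact sequence of Dicks \cite{D},
\[0\to\Lambda\otimes_F\Lambda\to(\Lambda\otimes_L\Lambda)\oplus(\Lambda\otimes_Z\Lambda)\to\Lambda\to0.\]
Applying $\Lambda\otimes^{\mathbf L}_{\Lambda^e}-$, we obtain $\cH^i(\Lambda)\cong(\Coker\Phi)^i\oplus(\Ker\Phi)^{i+1}$, where
\[\Phi:\cH(F,\Lambda)\to\cH(L,\Lambda)\oplus\cH(Z,\Lambda).\]

The inclusions of $LW_n$ and of $W_nL$ in $LW_nL$ induce isomorphisms from $\cH(F,LW_n)$ and from $\cH(F,W_nL)$ onto $\cH(L,LW_nL)$. They differ by the cyclic permutation of the factors $L$ and $W_n$. The same holds for $Z$ and $W_n'$. Using the first isomorphism in both cases, we identify
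\begin{align*}
\cH(L,LW_nL)&=\cH(F,W_n)\oplus\cH(F,X_n),\\
\cH(Z,ZW'_nZ)&=\cH(F,W'_n)\oplus\cH(F,X'_n).
\end{align*}
With these identifications, $\Phi$ acts as follows.
\begin{itemize}
\item On $\cH(F)$ it is $\Psi$.
\item It sends $(x,x')\in\cH(F,X_n)\oplus\cH(F,X'_n)$ to $(x+\theta'x',\theta x+x')$. Here $\theta$ and $\theta'$ move the last factor to the front, so $\theta'\theta=\tau_n$.
\item It sends $w\in\cH(F,W_n)$ to $w$ plus an element of $\cH(Z,ZW'_{n-1}Z)$, since $W_n=M_2W'_{n-1}M_2$. For $n=1$ this element lies in $\cH(Z)$. The situation for $W'_n$ is symmetric.
\end{itemize}
Factor out the summands involved in the first two items, both in the source and in the target. The induced endomorphism of $\bigoplus_n\cH(F,W_n\oplus W'_n)$ is unitriangular with respect to $n$, hence bijective. So the kernel and the cokernel of $\Phi$ are those of the direct sum of the maps in the first two items. The map in the second item has the same kernel and cokernel as $1-\theta'\theta$.
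\end{proof}

\section{Comparison morphisms and the map $\Psi$}\label{psi}

The space $\cH(F)$ has a basis formed by the elements $r_h^j$ of degree $2j$, for $j\geq0$, and $r_h^{j-1}\partial r_h$ of degree $2j-1$, for $j\geq1$. We will describe their images in $\cH(L)$ and in $\cH(Z)$ separately.

\subsection{The Nakayama factor}

The algebras $N$ and $L$ are products indexed by the orbits, and they are graded by the length of paths, which we call the \emph{weight}. The dimensions in the next lemma are known \cite{Sk}, but we also need the map from $\cH(F)$.

\begin{lemma}\label{nak}
Let $c$ be an orbit, and put $e=|c|$, $m=m_c$ and $\ell=me$. The summand of $\cH(L)$ corresponding to $c$ is the sum of the following parts.
\begin{enumerate}
\item In weight $0$, the span of the idempotents.
\item In weight $j\ell+ae$, with $j\geq0$ and $0<a<m$, one class of degree $2j$ and one of degree $2j+1$.
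\item In weight $j\ell$, with $j\geq1$, one space of degree $2j-1$ and one of degree $2j$. Both have dimension $e-1$ if $m\neq0$ in $k$, and dimension $e$ otherwise.
\end{enumerate}
Let $j\geq1$ and $f:c\to k$. The image of $\sum f(h)r_h^j$ vanishes if and only if $f$ is a multiple of the constant function $m$. The image of $\sum f(h)r_h^{j-1}\partial r_h$ vanishes if and only if $f$ is constant.
\end{lemma}

\begin{proof}
The minimal bimodule resolution of $N$ \cite{B} is generated in degree $2j$ by the paths $\gamma$ of length $j\ell$, and in degree $2j+1$ by those of length $j\ell+1$. The differential of $1\otimes\gamma\otimes1$ is as follows.
\begin{itemize}
\item In even degree it is $\sum u\otimes\gamma'\otimes v$, over all the factorizations $\gamma=u\gamma'v$ with $|u|+|v|=\ell-1$.
\item In odd degree it is $\alpha\otimes\gamma'\otimes1-1\otimes\gamma''\otimes\alpha'$, where $\gamma=\alpha\gamma'=\gamma''\alpha'$ and $\alpha$, $\alpha'$ are arrows.
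\end{itemize}

Consider the induced complex which computes $\HH_*(N)$. Its weights are multiples of $e$. In weight $j\ell+ae$ it is $1-\sigma:k^c\to k^c$, from degree $2j+1$ to degree $2j$. This proves (2), and (1) is clear.

In weight $j\ell$ the complex has a basis with two elements for each $h\in c$. The first one is $a_h=e_h\otimes\gamma$, of degree $2j$. The second one is $b_h=p_h\otimes\gamma$, of degree $2j-1$. In both cases $\gamma$ is the generator starting at $h$, and $p_h$ is the path of length $\ell-1$ from $\sigma h$ to $h$. The differential is
\[a_h\longmapsto\sum_{i=0}^{\ell-1}b_{\sigma^ih}=m\sum_{g\in c}b_g.\]
This proves (3).

Define a comparison morphism $\varphi$ to the reduced bar resolution by the recursion $\varphi_n=\mathsf t\,\varphi_{n-1}d$ on generators, where $\mathsf t$ is the standard contracting homotopy, as in \cite[Section 4]{ALS}. Induction on $n$ gives the formula of \cite{ACT},
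\[\varphi_n(1\otimes\gamma\otimes1)=\sum1\otimes q_1\otimes\dots\otimes q_n\otimes q.\]
The sum ranges over the factorizations $\gamma=q_1\cdots q_nq$ in which $q_n,q_{n-2},\dots$ are arrows and the other $q_i$ have length between $1$ and $\ell-1$.

Only one term of $\varphi(a_h)$ has $q$ trivial, namely the one with $|q_1|=|q_3|=\dots=\ell-1$. By Lemma \ref{dual}, the value of $\rho_g^j$ on $\varphi(a_h)$ is then $\pm\delta_{g,h}$, with a sign depending only on $j$. The coboundaries in this degree are spanned by $m\sum a_h^*$, so the first assertion about $f$ follows.

Since $qp_h=0$ unless $q$ is trivial, we have $\varphi(b_h)=p_h\otimes\alpha_h\otimes\dots\otimes p_h\otimes\alpha_h$. The generators of $L$ are odd, so in the small complex
\[\rho_g^{j-1}\partial\rho_g=\sum_{0<a<\ell}\Big(\partial x_{g,a}\cdot x_{\sigma^ag,\ell-a}\,\rho_g^{j-1}-\partial x_{\sigma^ag,\ell-a}\cdot\rho_g^{j-1}x_{g,a}\Big).\]
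The value of this cochain on $\varphi(b_h)$ is $\pm(\delta_{g,\sigma h}-\delta_{g,h})$. The dual of the minimal complex has no non zero coboundaries in this degree and weight, and the second assertion follows.
\end{proof}

\subsection{The polygon factor}

By Morita invariance $\cH(Z)=\bigoplus_v\cH(Z_v)$. Let $V_v$ be the span of the $r_h$ in $Z_v$. The small complex shows that $\cH^0(Z_v)=k$. It also shows that, for $j\geq1$, the spaces $\cH^{2j}(Z_v)$ and $\cH^{2j-1}(Z_v)$ are respectively the coinvariants and the invariants of the rotation of $V_v^{\otimes j}$. Hence $\cH^{2j}(Z)$ and $\cH^{2j-1}(Z)$ both have dimension
\[z_j=\sum_{v\in Q_0}\frac1j\sum_{d\mid j}\phi(d)(n_v-1)^{j/d},\]
where $\phi$ is Euler's function. The image of $r_h^j$ is the class $[r_h^{\otimes j}]$, and the image of $r_h^{j-1}\partial r_h$ is the invariant tensor $r_h^{\otimes j}$.

We call $j$ \emph{special} if $j=1$, or if $p>0$ and $j$ is a power of $p$.

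\begin{lemma}\label{pol}
If $\pi^{-1}(v)=\{h,g\}$, then the only linear relation in each of these two families is $r_g^{\otimes j}=(-1)^jr_h^{\otimes j}$.

If $n_v\geq3$, then the tensors $r_h^{\otimes j}$ are independent for $j\geq2$, and the classes $[r_h^{\otimes j}]$ are independent for $j$ not special. In the remaining cases the only relation is that their sum vanishes.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $n=n_v\geq3$ and number the polygon so that $r_n=-(r_1+\dots+r_{n-1})$. The first $n-1$ elements of each family are independent. The tensor $r_n^{\otimes j}$ is $(-1)^j$ times the sum of all the words of length $j$ in $r_1,\dots,r_{n-1}$. For $j\geq2$ some of these words are not constant, which proves the statement about tensors.

In the coinvariants, the coefficient of a word is multiplied by the size of its orbit. If $j$ is special, this size is zero in $k$ for every non constant word, and $(-1)^j=-1$ in $k$. Otherwise write $j=j'j''$, with $j''$ special and $j'>1$ invertible in $k$. The word $(r_1^{j'-1}r_2)^{j''}$ is not constant and its orbit has size $j'$.
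\end{proof}

\subsection{Kernel and cokernel of $\Psi$}\label{ab}

Let $s$ be the number of orbits of $\sigma$, and let $\nu$ be the number of orbits $c$ such that $m_c=0$ in $k$. For $j\geq1$ we define two integers.
\begin{itemize}
\item We put $\beta_j=1$ if $j=1$. We also put $\beta_j=1$ if $\Gamma$ is a graph and at least one of the following holds: $j$ is odd, $p=2$, or $\Gamma$ is bipartite. Otherwise $\beta_j=0$.
\item If $\nu>0$, we put $\kappa_j=\nu$. If $\nu=0$, we put $\kappa_j=1$ when $\beta_j=1$ or $j$ is special, and $\kappa_j=0$ otherwise.
\end{itemize}
Set
\[R(t)=\sum_{j\geq1}\Big(\beta_j\,t^{2j-1}+(z_j-s+\kappa_j)\,t^{2j}\Big).\]

\begin{proposition}\label{ell}
The series of $\Coker\Psi$ plus $t^{-1}$ times the series of $\Ker\Psi$ equals
\[|Q_0|+\frac{1}{1-t}\sum_c(m_c-1)+(1+t^{-1})R(t).\]
\end{proposition}

\begin{proof}
The idempotents of $F$ map onto a basis of the part of weight $0$ of $\cH(L)$, so they leave a cokernel of dimension $\dim\cH^0(Z)=|Q_0|$ and no kernel. The classes in Lemma \ref{nak}(2) lie in weights which $\Psi$ does not reach, and they give the second summand.

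Fix $j\geq1$. In each of the degrees $2j-1$ and $2j$, the source of $\Psi$ has dimension $|H|$, and the remaining part of the target has dimension $|H|-s+\nu+z_j$.

By Lemma \ref{nak}, an element of the kernel is a function $f:H\to k$ which is constant on orbits. In degree $2j$, it must also vanish on the $\nu$ orbits with $m_c=0$ in $k$. By Lemma \ref{pol}, each polygon imposes one more condition:
\begin{itemize}
\item on a polygon $\{h,g\}$, that $f(g)=(-1)^{j+1}f(h)$;
\item on a larger polygon, that $f$ is constant, when $j=1$ or when $j$ is special and the degree is $2j$;
\item on a larger polygon, that $f=0$, in all the other cases.
\end{itemize}
Since $\Gamma$ is connected, a solution is determined by any one of its values. So the kernel has dimension $\beta_j$ in degree $2j-1$, and dimension $\kappa_j-\nu$ in degree $2j$. The cokernel has dimension $z_j-s+\nu+\beta_j$ in degree $2j-1$, and $z_j-s+\kappa_j$ in degree $2j$. Adding these four contributions gives $1+t^{-1}$ times the $j$-th term of $R(t)$.
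\end{proof}

\section{The rotations $\tau_n$}\label{rot}

Let $Y(t)$ be the $H\times H$ matrix with entries
\[Y(t)_{hg}=\begin{cases}t\,\big(u_v(t)-\delta_{\sigma h,g}\big)&\text{if }\pi(\sigma h)=\pi(g)=v,\\0&\text{if }\pi(\sigma h)\neq\pi(g).\end{cases}\]
Put $\varepsilon_d=(-1)^{d-1}$ if $p\neq2$, and $\varepsilon_d=1$ if $p=2$. Define, in $\mathbb Q[[t]]$,
\[K(t)=-\sum_{d\geq1}\frac{\phi(d)}{d}\,\log\det\big(I-\varepsilon_dY(t^d)\big).\]

If $\sigma h$ lies in a polygon with two elements, let $\omega(h)$ be the other element of that polygon. A \emph{Green cycle} is a cycle $\gamma$ of the partial permutation $\omega$. If $\gamma$ has length $b$, we define
\[G_\gamma(t)=\begin{cases}\dfrac{t^{b}}{1-t^{b}}\cdot\dfrac{t}{1-t}&\text{if $b$ is even or $p=2$,}\\[3mm]\dfrac{t^{2b}}{1-t^{2b}}\cdot\dfrac{t+t^2}{1-t^4}&\text{otherwise.}\end{cases}\]

\begin{proposition}\label{hyp}
The spaces $\bigoplus_n\Ker(1-\tau_n)$ and $\bigoplus_n\Coker(1-\tau_n)$ both have series $K(t)+\sum_\gamma G_\gamma(t)$.
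\end{proposition}

\begin{proof}
We replace $M_1$ and $M_2$ by the quasi-isomorphic bimodules of Lemma \ref{split}. Then $M_1M_2$ is the sum of the bimodules $B_{hg}=\xi_hM_{\sigma h,g}$. The space $\cH(F,(M_1M_2)^n)$ splits according to the \emph{closed walks}, that is, the sequences $(h_i)_{i\in\mathbb Z/n}$ such that $B_{h_ih_{i+1}}\neq0$ for all $i$.

The summand of a walk is the cohomology of a Koszul complex on $\bigotimes_iB_{h_ih_{i+1}}$, where the tensor product is over $k$. Its $i$-th operator is the right action of $r_{h_{i+1}}$ on the $i$-th factor minus its left action on the next one. The map $\tau_n$ permutes cyclically the factors and the Koszul generators. All these spaces are finite dimensional in each degree, so it is enough to count the kernel of $1-\tau_n$.

Let us introduce an alphabet. If $\sigma h$ lies in a polygon with two elements, there is one letter from $h$ to $\omega(h)$, namely the generator of $B_{h,\omega(h)}$. Otherwise, the letters from $h$ to $g$ are the elements of a homogeneous basis of $\xi_hU_{\sigma h,g}\otimes k[r_g]$. All the letters have odd degree, and the series of the letters from $h$ to $g$ is $Y(t)_{hg}$.

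\smallskip
\emph{Walks which meet a polygon with at least three elements.} At least one factor is a free bimodule, and the factors between two consecutive free ones are invertible bimodules. The Koszul complex therefore has no higher homology. What remains is one factor $U_{\sigma h,g}$ for each free bimodule and one polynomial ring for each interval between them. We identify this ring with the factor $k[r_g]$ of the preceding free bimodule. The words over the walk then form a basis, and $\tau_n$ rotates them with the Koszul sign.

\smallskip
\emph{The other walks.} Such a walk goes $a$ times around a Green cycle of length $b$, so $n=ab$. There are $b$ choices of starting point, which $\tau_n$ permutes cyclically. We have to count the invariants of $\tau_n^b$ on one of these $b$ summands.

The Koszul complex is built on $k[r_1,\dots,r_n]w$, where $w$ is the only word over the walk. It has generators $\eta_i$ of degree $1$, with $d\eta_i=-r_i-r_{i+1}$. If $n$ is odd and $p\neq2$, these linear forms are independent and the cohomology is $kw$.

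Otherwise they satisfy exactly one linear relation. The cohomology then has basis $r^j\eta^\epsilon w$, with $j\geq0$ and $\epsilon\in\{0,1\}$, where $r$ is the common class of the $(-1)^ir_i$ and $\eta=\sum(-1)^i\eta_i$. The rotation $\tau_n^b$ multiplies $r$ and $\eta$ by $(-1)^b$, and it multiplies $w$ by $(-1)^{b(a-1)}$.

We count the invariant basis elements different from $w$. If $b$ is even or $p=2$, all of them are invariant, and their series is $t^{ab}\,t/(1-t)$. If $b$ is odd and $p\neq2$, then $a$ must be even and $j+\epsilon$ must be odd, which gives $t^{ab}(t+t^2)/(1-t^4)$. The sum over $a$ is $G_\gamma(t)$ in both cases.

\smallskip
It remains to count the invariants of the signed rotation on the span of all closed words. If $p\neq2$, their dimension is the number of orbits whose stabilizer acts with trivial sign, so it may be computed over $\mathbb Q$ by averaging traces. A rotation of order $d$ permutes the $n$ odd letters in $n/d$ cycles of length $d$. Its graded trace is then $\tr\big((\varepsilon_dY(t^d))^{n/d}\big)$. If $p=2$ every orbit counts, and the same computation applies with no signs. In both cases the total series is
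\[\sum_{n\geq1}\frac1n\sum_{d\mid n}\phi(d)\tr\big((\varepsilon_dY(t^d))^{n/d}\big)=K(t).\qedhere\]
\end{proof}

\section{Computation of Hochschild cohomology}\label{main}

We can now state the main result. The series $R(t)$ was defined in Subsection \ref{ab}, and $K(t)$ and $G_\gamma(t)$ in Section \ref{rot}.

\begin{theorem}\label{thm}
Let $A$ be the algebra of a connected Brauer configuration without truncated vertices, over an arbitrary field. Then
\[\sum_{n\geq0}\dim\HH^n(A)\,t^n=|Q_0|+\frac1{1-t}\sum_c(m_c-1)+(1+t^{-1})\Big(R(t)+K(t)+\sum_\gamma G_\gamma(t)\Big),\]
where $c$ ranges over the orbits of $\sigma$ and $\gamma$ over the Green cycles. The same formula gives the dimensions of the Hochschild homology spaces.
\end{theorem}

\begin{proof}
By Lemma \ref{model}, the left hand side is the series of $\cH(\Lambda)$. Proposition \ref{dec} writes this space as the sum of two parts, whose series are given by Propositions \ref{ell} and \ref{hyp}.
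\end{proof}

\begin{remark}
The constant term is
\[\dim\HH^0(A)=1+|Q_0|+\sum_c(m_c-1)+\#\{h:\sigma h\neq h,\ \pi(\sigma h)=\pi(h)\},\]
which is the formula of \cite{Si} for these configurations.
\end{remark}

\begin{corollary}
If $\Gamma$ is a graph, then $\dim\HH^n(A)$ is bounded by a linear function of $n$. If $\Gamma$ has a polygon with $n_v\geq3$, then
\[\dim\HH^{2j}(A)\geq\frac{(n_v-1)^j}{j}-s\qquad\text{for all }j\geq1,\]
and the algebra $\HH^*(A)$ is not finitely generated.
\end{corollary}

\begin{proof}
For a graph, $z_j=|Q_0|$ and $Y(t)$ is $t$ times a permutation matrix. So $R(t)$ and $K(t)$ have bounded coefficients, while those of $G_\gamma(t)$ grow at most linearly.

In general, the proof of Proposition \ref{ell} gives $\dim(\Coker\Psi)^{2j}\geq z_j-s$, and $z_j\geq(n_v-1)^j/j$. A finitely generated graded commutative algebra with finite dimensional part of degree zero has polynomial growth, which proves the last assertion.
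\end{proof}

\begin{remark}
The hypothesis on truncated vertices is used in Lemma \ref{split}. After deleting a truncated vertex one is left with a polygon having a single element $h$. Then $r_h$ is a coboundary in $Z$, and $F\to Z$ does not split. We make no claim in that case.
\end{remark}

The following example illustrates the computation.

\begin{example}
Let $p=0$, let $a,b,c\geq2$ and consider
\[A=k[x,y,z]/(xy,\ yz,\ xz,\ x^a-y^b,\ x^a-z^c).\]
Here $H$ has three elements, which form a single polygon. The permutation $\sigma$ is the identity and the multiplicities are $a$, $b$ and $c$. There are no Green cycles, $s=3$ and $\nu=0$. We have $\beta_1=\kappa_1=1$, and $\beta_j=\kappa_j=0$ for $j\geq2$. Since $z_1=2$, $z_2=3$ and $z_3=4$, we get $R(t)=t+t^6+\cdots$.

The eigenvalues of $Y(t)$ are $t(2-t^2)/(1-2t^2)$, $-t$ and $-t$. Therefore
\[\det(I-Y(t))=\frac{(1+t)^3(1-3t+t^2)}{1-2t^2},\qquad K(t)=3t^2+5t^3+12t^4+24t^5+51t^6+\cdots.\]
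Writing $M=a+b+c$, Theorem \ref{thm} gives the following dimensions.
\[\begin{array}{c|cccccc}
n&0&1&2&3&4&5\\\hline
\dim\HH^n(A)&M-1&M+1&M+5&M+14&M+33&M+73
\end{array}\]
The first two values are the dimensions of $A$ and of its module of K\"ahler differentials, as expected.
\end{example}

\end{document}
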